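# Krein's trace formula from an energy estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short real-variable proof of Krein's trace theorem in the general form due to Potapov, Sukochev and Zanin. In that form the operators are affiliated with a semifinite von Neumann algebra, and both they and their difference may be unbounded. We compute $\tau(e^{isA}-e^{isB})/(is)$ along two paths from $B$ to $A$. Along a damped path, the energy identity shows that this function is square integrable when $A-B$ is bounded with support of finite trace. Plancherel's theorem then produces the spectral shift function. The straight path gives its $L^1$ bound, and the general case follows by summing a series.

## 1. Introduction

### The theorem

Let $\mathcal M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. Let $\mathcal L_p$ be the space of $\tau$-measurable operators $D$ with $\|D\|_p=\tau(|D|^p)^{1/p}<\infty$. The operator norm is denoted by $\|\cdot\|$.

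For closed operators $X,Y$ and $D\in\mathcal L_1$, we write $X-Y=D$ if $X$ extends $Y+D$. That is, every $x\in\operatorname{dom}Y\cap\operatorname{dom}D$ lies in $\operatorname{dom}X$ and satisfies $Xx=Yx+Dx$. This covers the case where $X$ is the closure of $Y+D$. It also covers the case where $X$ and $Y$ have the same domain and $D$ is the closure of their difference.

Let $\mathcal W$ be the class of functions $f\in C^1(\mathbb R)$ such that
$$f'(\lambda)=\int_{\mathbb R}e^{is\lambda}\,d\mu(s)\tag{1}$$
for a finite complex measure $\mu$. The class $W_1$ of [PSZ] is the subclass in which $\mu$ is absolutely continuous.

**Theorem.** *Let $A,B$ be self-adjoint operators affiliated with $\mathcal M$, with $A-B=V=V^*\in\mathcal L_1$. There is a unique $\xi\in L^1(\mathbb R)$ such that, for every $f\in\mathcal W$, we have $f(A)-f(B)\in\mathcal L_1$ and*
$$\tau\big(f(A)-f(B)\big)=\int_{\mathbb R}f'(\lambda)\,\xi(\lambda)\,d\lambda .$$
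*The function $\xi$ is real, is nonnegative if $V\ge0$, and satisfies*
$$\int_{\mathbb R}|\xi|\le\|V\|_1,\qquad \int_{\mathbb R}\xi=\tau(V).$$

### Earlier proofs

For $\mathcal M=\mathcal B(H)$ the theorem is due to Krein [K]. He treats a rank-one perturbation by applying a representation theorem for holomorphic functions to the logarithm of the perturbation determinant, and then sums a series. Related proofs use operator-valued Herglotz functions [GMN] or the representation of harmonic functions in a half-plane [Bo].

Birman and Solomyak [BS] differentiated along the segment $B+tV$. They obtained the formula with a finite measure in place of $\xi\,d\lambda$, but their method did not show that this measure is absolutely continuous. Malamud, Neidhardt and Peller [MNP] completed that approach for $\mathcal B(H)$ by passing through contractions and unitaries. They use double operator integrals, the Sz.-Nagy–Foiaş theorem on absolute continuity of unitary dilations, the F. and M. Riesz theorem, and the Cayley transform.

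Voiculescu [Vo] and Sinha and Mohapatra [SM] instead reduce to matrices by Weyl–von Neumann approximation. Peller [Pe], using the existence of $\xi$, extended the formula in $\mathcal B(H)$ to all operator Lipschitz functions.

For semifinite algebras, bounded $V$ was treated by Carey and Pincus [CP] and by Azamov, Dodds and Sukochev [ADS]. The latter proof uses complex analysis and the Brown measure.

The only proof I know that allows unbounded $V$ is that of Potapov, Sukochev and Zanin [PSZ], for $\sigma$-finite $\mathcal M$ and $f\in W_1$; see also the survey [CGLS]. It starts from inequalities for distribution functions in finite algebras. It reaches bounded operators through a semifinite Weyl–von Neumann theorem, commutator estimates, a weak\* limit and a monotone limit. It reaches unbounded operators by a change of variable, after which positivity and integrability of $\xi$ need separate proofs.

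### What is new

The contribution is the proof. Its new step is Step 2 of Section 3, where the absolute continuity of the spectral shift comes from an elementary $L^2$ estimate along the path
$$B+tV+i\,t(1-t)P,\qquad 0\le t\le1,$$
with $P$ the support projection of $V$. I have not found this argument in the literature.

Each earlier existence proof above rests on function theory in a half-plane, on approximation by finite algebras, or on dilation theory. This one uses none of them: its tools are Duhamel's formula and Plancherel's theorem. The argument in Section 3 is the same for bounded and unbounded $B$, and for $\mathcal B(H)$ and general $\mathcal M$. It does not need $\sigma$-finiteness.

Several ingredients are borrowed. Differentiating the trace along a path is the idea of [BS]; see also [Si]. Leaving the self-adjoint class to gain absolute continuity is an idea of [MNP], and complex coupling constants are familiar in spectral averaging [CH]. The final summation follows [K], and Lemma 3 is classical for bounded $V$. No result of those papers is assumed below.

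## 2. Standard facts

We write $\hat g(s)=\int e^{is\lambda}g(\lambda)\,d\lambda$.

**The trace** (see [T, §IX.2]). The $\tau$-measurable operators form a $*$-algebra. In particular, their products are densely defined and closable, and we identify them with their closures. For $X\in\mathcal M$ and $D\in\mathcal L_1$,
$$\|XD\|_1,\ \|DX\|_1\le\|X\|\,\|D\|_1,\qquad |\tau(D)|\le\|D\|_1,\qquad\tau(XD)=\tau(DX),$$
and the functional $X\mapsto\tau(XD)$ is normal. For $D_1,D_2\in\mathcal L_2$ we have $\|D_1D_2\|_1\le\|D_1\|_2\|D_2\|_2$.

If $X_n\to X$ and $X_n^*\to X^*$ strongly in $\mathcal M$, then $X_nD\to XD$ and $DX_n\to DX$ in $\mathcal L_1$. (Factor $D=D_1D_2$ in $\mathcal L_2$ and use normality.) Hence the $\mathcal L_1$-valued integrands below are continuous. An integral that exists both strongly and in $\mathcal L_1$ has the same value in both senses, as one sees by pairing with $\mathcal L_1\cap\mathcal M$.

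**Bounded perturbations** (see [EN, §III.1]). Let $B$ be self-adjoint and affiliated with $\mathcal M$, and let $K\in\mathcal M$. Then $i(B+K)$ generates a strongly continuous group $e^{is(B+K)}$. This group is given by the Dyson series, so it lies in $\mathcal M$. It preserves $\operatorname{dom}B$, and its adjoint is $e^{-is(B+K^*)}$. For $K,L\in\mathcal M$ we have Duhamel's formula
$$e^{is(B+L)}-e^{is(B+K)}=i\int_0^s e^{ir(B+L)}\,(L-K)\,e^{i(s-r)(B+K)}\,dr.\tag{2}$$

Put $T(s)=e^{is(B+K)}$ and $\operatorname{Im}K=(K-K^*)/(2i)$. For $x\in\operatorname{dom}B$,
$$\tfrac{d}{ds}\|T(s)x\|^2=-2\big\langle(\operatorname{Im}K)T(s)x,\,T(s)x\big\rangle .$$
Integrating gives the energy identity
$$T(S)^*T(S)+2\int_0^S T(s)^*(\operatorname{Im}K)\,T(s)\,ds=1.\tag{3}$$
In particular, if $\operatorname{Im}K\ge0$, then $\|T(s)\|\le1$ for $s\ge0$.

## 3. The main step

**Proposition 1.** *Let $B$ be self-adjoint and affiliated with $\mathcal M$. Let $V=V^*\in\mathcal M$ satisfy $V=PVP$ for a projection $P\in\mathcal M$ with $\tau(P)<\infty$, and put $A=B+V$. Then there is a real function $\xi$ with $\|\xi\|_{L^1}\le\|V\|_1$ and*
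$$\tau\big(e^{isA}-e^{isB}\big)=is\,\hat\xi(s),\qquad s\in\mathbb R.$$
*If $V\ge0$, then $\xi\ge0$.*

*Proof.* **Step 1: two paths give the same trace.** Fix $c\in\{0,1\}$. For $0\le t\le 1$ and $s\ge0$ put
$$K_t=tV+i\,c\,t(1-t)P,\qquad T_t(s)=e^{is(B+K_t)}.$$
These operators $T_t(s)$ are contractions, with $T_0(s)=e^{isB}$ and $T_1(s)=e^{isA}$. By (2) and cyclicity of the trace,
$$\frac{\tau\big(T_u(s)-T_t(s)\big)}{u-t}=i\int_0^s\tau\Big(\frac{K_u-K_t}{u-t}\,T_t(s-r)\,T_u(r)\Big)\,dr .$$
Let $u\to t$. The quotient inside the integral tends in $\mathcal L_1$ to $K_t'=V+ic(1-2t)P$. Also, by (2), $\|T_u(r)-T_t(r)\|\le s\|K_u-K_t\|\to0$. Thus $t\mapsto\tau(T_t(s)-T_0(s))$ has the continuous derivative $is\,\tau(K_t'T_t(s))$, and
$$\tau\big(e^{isA}-e^{isB}\big)=is\int_0^1\tau\big(K_t'\,T_t(s)\big)\,dt,\qquad s\ge0.\tag{4}$$

Define the bounded continuous function
$$F(s)=\int_0^1\tau\big(Ve^{is(B+tV)}\big)\,dt,\qquad s\in\mathbb R .$$
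It satisfies $F(-s)=\overline{F(s)}$. Formula (4) with $c=0$, together with its complex conjugate, gives
$$\tau\big(e^{isA}-e^{isB}\big)=isF(s),\qquad s\in\mathbb R.\tag{5}$$

**Step 2: the damped path shows that $F\in L^2(\mathbb R)$.** Take $c=1$. By (4) and (5),
$$F(s)=\int_0^1\tau\big(K_t'\,T_t(s)\big)\,dt,\qquad s>0 .$$
Since $K_t'=PK_t'P$, the Cauchy–Schwarz inequality gives
$$\big|\tau\big(K_t'T_t(s)\big)\big|\le C\,\|PT_t(s)P\|_2,\qquad C=\|V\|_2+\|P\|_2 .$$
Now $\operatorname{Im}K_t=t(1-t)P$. Applying the positive normal functional $X\mapsto\tau(PXP)$ to (3) and letting $S\to\infty$, we get
$$2t(1-t)\int_0^\infty\|PT_t(s)P\|_2^2\,ds\le\tau(P).$$
Minkowski's integral inequality therefore yields
$$\|F\|_{L^2(0,\infty)}\le C\int_0^1\sqrt{\frac{\tau(P)}{2t(1-t)}}\;dt<\infty .$$
Since $|F|$ is even, $F\in L^2(\mathbb R)$.

**Step 3: the straight path gives the $L^1$ bound.** By Plancherel's theorem, $F=\hat\xi$ almost everywhere for some $\xi\in L^2(\mathbb R)$. Write an arbitrary Schwartz function as $g=\hat\varphi$. By the definition of $F$ and Fubini's theorem,
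$$\int g\,\xi=\int\varphi\,F=\int_0^1\tau\big(V\,g(B+tV)\big)\,dt .$$
The right side has modulus at most $\|V\|_1\sup|g|$. Taking the supremum over $g\in C_c^\infty(\mathbb R)$ with $|g|\le1$ gives $\int|\xi|\le\|V\|_1$.

The right side is real when $g$ is real, and nonnegative when $g\ge0$ and $V\ge0$. So $\xi$ is real, and $\xi\ge0$ if $V\ge0$. Finally, $\hat\xi$ and $F$ are both continuous, so they agree everywhere, and (5) completes the proof. ∎

## 4. Duhamel's formula for unbounded $V$

This section checks that the usual formula for $f(A)-f(B)$ remains valid when $A$, $B$, $V$ and $f$ are all unbounded.

Let $A,B$ be self-adjoint and affiliated with $\mathcal M$. For bounded intervals $I,J$, put $a=\chi_I(A)$ and $b=\chi_J(B)$. For continuous $f$, define
$$[f]_{a,b}=\big(f(A)a\big)\,b-a\,\big(f(B)b\big)\in\mathcal M .$$

**Lemma 2.** *Let $D\in\mathcal L_1$. Then $f(A)-f(B)=D$ if and only if $[f]_{a,b}=aDb$ for all $I,J$.*

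*Proof.* Suppose $f(A)-f(B)=D$. For $x$ in the dense set where $bx\in\operatorname{dom}D$, we have $f(A)bx-f(B)bx=Dbx$. Applying $a$ shows that the closed operator $aDb$ agrees with the bounded operator $[f]_{a,b}$ on a dense subspace. Hence they are equal.

Conversely, let $x\in\operatorname{dom}f(B)\cap\operatorname{dom}D$. For $y$ in the dense set where $ay\in\operatorname{dom}D^*$, we have $\langle[f]_{a,b}\,x,y\rangle=\langle bx,D^*ay\rangle$. Letting $J\uparrow\mathbb R$ gives
$$f(A)ax=a\big(f(B)x+Dx\big).$$
Now let $I\uparrow\mathbb R$ and use that $f(A)$ is closed. ∎

Since $aDb\to D$ in $\mathcal L_1$, the lemma also shows that $D$ is unique. The condition $V=V^*$ in the Theorem is in fact automatic: if $A-B=V$, then each $bVb$ is symmetric and $\tau$-measurable, hence self-adjoint, and $bVb\to V$ in $\mathcal L_1$.

For $A-B=V\in\mathcal L_1$, define the continuous $\mathcal L_1$-valued function
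$$D(s)=\int_0^1e^{irsA}\,V\,e^{i(1-r)sB}\,dr .$$
It satisfies $D(0)=V$ and $\|D(s)\|_1\le\|V\|_1$.

**Lemma 3.** *If $f$ satisfies (1), then $f(A)-f(B)=\int D(s)\,d\mu(s)\in\mathcal L_1$. In particular,*
$$e^{isA}-e^{isB}=is\,D(s),\qquad\|e^{isA}-e^{isB}\|_1\le|s|\,\|V\|_1.\tag{6}$$

*Proof.* Put $h_s(\lambda)=(e^{is\lambda}-1)/(is)$ for $s\ne0$, and $h_0(\lambda)=\lambda$. By Lemma 2, $[h_0]_{a,b}=aVb$. Since $Aa$ and $Bb$ are bounded, we may differentiate in operator norm:
$$\frac{d}{dr}\Big(e^{irsA}\,ab\,e^{i(1-r)sB}\Big)=is\,e^{irsA}\,[h_0]_{a,b}\,e^{i(1-r)sB}=is\;a\,e^{irsA}Ve^{i(1-r)sB}\,b .$$
Integrating over $0\le r\le1$ gives $[h_s]_{a,b}=aD(s)b$ for $s\neq0$. We already know this for $s=0$.

Now $f=f(0)+\int h_s\,d\mu(s)$, with $|h_s(\lambda)|\le|\lambda|$, and constants contribute nothing to $[f]_{a,b}$. Hence
$$[f]_{a,b}=\int[h_s]_{a,b}\,d\mu(s)=a\Big(\int D(s)\,d\mu(s)\Big)b,$$
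and Lemma 2 applies. For (6), take $\mu=is\,\delta_s$. ∎

## 5. Proof of the Theorem

Let $P_1,P_2,\dots$ enumerate the spectral projections of $|V|$ for the intervals $[2^k,2^{k+1})$, $k\in\mathbb Z$. Each has finite trace because $V\in\mathcal L_1$. The operators $V_n=VP_n=P_nVP_n$ are bounded and self-adjoint, and
$$\sum_n\|V_n\|_1=\|V\|_1,\qquad \sum_nV_n=V\quad\text{in }\mathcal L_1 .$$

Put $A_0=B$ and $A_n=A_{n-1}+V_n$. Proposition 1 gives real functions $\xi_n$ with
$$\tau\big(e^{isA_n}-e^{isA_{n-1}}\big)=is\,\hat\xi_n(s),\qquad\|\xi_n\|_{L^1}\le\|V_n\|_1 .$$
So $\xi=\sum_n\xi_n$ converges in $L^1(\mathbb R)$, is real, and satisfies $\|\xi\|_{L^1}\le\|V\|_1$. If $V\ge0$, then every $V_n\ge0$, so $\xi\ge0$.

We have $A-A_n=\sum_{m>n}V_m$. Hence (6), applied to the pair $A,A_n$, shows that $\|e^{isA}-e^{isA_n}\|_1\to0$. Summing the telescoping series gives
$$is\,\tau(D(s))=\tau\big(e^{isA}-e^{isB}\big)=is\,\hat\xi(s).$$
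Thus $\tau(D(s))=\hat\xi(s)$ for $s\ne0$, and by continuity also for $s=0$. At $s=0$ this says that $\int\xi=\tau(V)$.

For $f\in\mathcal W$, Lemma 3 and Fubini's theorem now give
$$\tau\big(f(A)-f(B)\big)=\int\tau(D(s))\,d\mu(s)=\int\hat\xi(s)\,d\mu(s)=\int f'(\lambda)\,\xi(\lambda)\,d\lambda .$$
Finally, $\xi$ is unique because $f'$ can be any Schwartz function. ∎
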